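\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newtheorem{example}{\bf Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On the range of vacuum entanglement\\ in massless harmonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
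\maketitle

\begin{abstract}
In the vacuum of a lattice scalar field, two finite regions are exactly separable once they are far enough apart. Klco and Savage found numerically that, for the massless field, the critical distance grows like the square of the size $b$ of the regions. In this paper, we prove this law in every dimension and for every convex shape: for a region and its mirror image, the critical distance divided by $b^2$ has a positive and finite limit. For the harmonic chain, the limit is $1/y_0=1.1191\ldots$, where $y_0$ is the first positive zero of the Bessel function $Y_0$. We also obtain the exponential rate of the logarithmic negativity of the chain at all distances of order $b^2$. At the critical distance the rate reaches $4\log(1+\sqrt2)$, which disproves the conjectured value $\pi$.
\end{abstract}

\section{Introduction}

A state of two quantum systems is said to be ``\emph{separable}'' if it is a mixture of product states, and ``\emph{entangled}'' otherwise. In relativistic quantum field theory, the vacuum is entangled between two spacelike separated open regions, no matter how distant they are (see \citet{VW05}). For the free massless scalar field on the line, the amount of entanglement between two intervals, as measured by the \emph{logarithmic negativity} $\cN$, decays exponentially in the ratio of distance to size. This was observed by \citet{MRPR}, and exact formulas for the derivatives of the field were obtained recently by \citet{AHRT} and \citet{PHJ}.

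The situation changes when the field is placed on a lattice. The negativity between two finite regions then becomes exactly zero at a finite distance, as was already seen by \citet{AEPW}. \citet{KSa,KSb} called this distance the radius of the ``{\bf entanglement sphere}''. It tells how far a lattice model, or a quantum simulation of it, reproduces the entanglement of the field. From high-precision computations with two regions of diameter $b$ in $\Z^D$, $D=1,2,3$, they arrived at two predictions:

1) the radius $L_*$ is quadratic in the size,
\begin{equation}\label{eq:KS1}
L_*\sim\gamma_D\,b^2,\qquad \gamma_1=1.114(2),\quad \gamma_2=0.60(2),\quad \gamma_3=0.43(2);
\end{equation}

2) the last negativity seen before the regions become separable is of exponential order
\begin{equation}\label{eq:KS2}
\cN\approx e^{-\pi b},
\end{equation}
whatever the dimension.

There has been some recent progress on the vanishing of entanglement with distance. \citet{GK} proved that, for symmetric regions of the lattice field, zero negativity implies separability. Finite entanglement lengths were established by \citet{Sca} for thermal spin chains, and by \citet{FJS} for gapped ground states of spin systems. These results do not give the dependence on $b$ in (\ref{eq:KS1}). As far as we know, neither an upper nor a lower bound of order $b^2$ has been proved, even for $D=1$. The difficulty is that the correlations between the regions decay only polynomially, while the margin by which the state is entangled or separable is exponentially small in $b$.

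In this paper we prove the law (\ref{eq:KS1}) in every dimension, identify $\gamma_1$, and show that (\ref{eq:KS2}) is false for $D=1$. We do so by turning separability into an extremal problem for polynomials on the complex dispersion surface of the lattice. That surface has a conical point at zero momentum. Polynomials of degree $b$ vary near this point on the scale $b^{-2}$, as in Markov's inequality at the end of an interval, and this is the origin of the exponent $2$.

Section \ref{sec:model} introduces the model and the extremal problem. The main results are stated in Section \ref{sec:main} and compared with the numerical literature in Section \ref{sec:app}. All proofs are collected in Section \ref{sec:proofs}.

\section{Harmonic lattices and partial transposition}\label{sec:model}

Let $\Delta$ be the nearest-neighbour Laplacian on $\Z^D$, and set $\omega_m=(m^2-\Delta)^{1/2}$ and $\omega=\omega_0$. The vacuum of the Hamiltonian
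$\frac12\sum_x\big(\pi_x^2+\phi_x(\omega_m^2\phi)_x\big)$
is the centered Gaussian state with
\[
2\langle\phi_x\phi_y\rangle=\omega_m^{-1}(x,y),\qquad 2\langle\pi_x\pi_y\rangle=\omega_m(x,y),\qquad \langle\phi_x\pi_y+\pi_y\phi_x\rangle=0 .
\]
When $D\ge2$ we take $m=0$. When $D=1$, the mass is needed as an infrared regulator. In that case we call two finite sets entangled (or separable) if they are so for all sufficiently small $m>0$, and we let $\cN$ be the limit of the logarithmic negativity as $m\downarrow0$.

Fix a finite set $A\subset\Z^D$, and let $L_0(A)=2\max_{x\in A}x_1$. For an integer $L>L_0(A)$, consider the reflection
\[
\Theta x=(L-x_1,x_2,\ldots,x_D),\qquad (\Theta f)(x)=f(\Theta x).
\]
We compare $A$ with its mirror image $\Theta A$. If $A$ is symmetric in $x_1$, then $\Theta A$ is just the translate of $A$ by $L$ units. Define positive definite matrices $G$ and $H$, indexed by $A$, by
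\begin{equation}\label{eq:GH}
\langle f,Gf\rangle=\tfrac12\langle f-\Theta f,\omega^{-1}(f-\Theta f)\rangle,\qquad
\langle g,Hg\rangle=\tfrac12\langle g+\Theta g,\omega(g+\Theta g)\rangle ,
\end{equation}
for $f,g:A\to\C$. Note that $G$ is finite also when $D=1$, since $f-\Theta f$ has sum zero. Set
\begin{equation}\label{eq:Qfg}
Q_L(f,g)=\langle f,Gf\rangle+\langle g,Hg\rangle-2\re\langle f,g\rangle .
\end{equation}
The following criterion is essentially due to \citet{GK}. We include its short proof in Section \ref{sec:lemmas}, in the form that we need.

\begin{proposition}\label{Pro:crit}
\begin{enumerate}
\item[(a)] If $Q_L$ takes a negative value, then $A$ and $\Theta A$ are entangled.
\item[(b)] Let $B$ be a finite subset of $\{x_1>L/2\}$. If the forms $Q_L$ associated with $A$ and with $\Theta B$ are both positive definite, then $A$ and $B$ are separable.
\item[(c)] The logarithmic negativity between $A$ and $\Theta A$ is $\cN=\sum_j\log^+(1/\nu_j)$, where $\nu_1^2\le\nu_2^2\le\cdots$ are the eigenvalues of $GH$. Moreover,
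\begin{equation}\label{eq:nu}
1-\nu_1=\sup_{\re\langle f,g\rangle>0}\ \frac{-Q_L(f,g)}{2\re\langle f,g\rangle}.
\end{equation}
\end{enumerate}
\end{proposition}

We now pass to the frequency domain. Write
\[
\widehat f(k)=\sum_xf(x)e^{-ik\cdot x},\qquad \xi_j=2\sin(k_j/2),\qquad \lambda(k)=\sum_j\xi_j^2,
\]
and introduce the complex \emph{dispersion surface}
\[
X=\{(k,E)\in(\C/2\pi\Z)^D\times\C:\ E^2=\lambda(k)\}.
\]
Let $X_+$ and $X_-$ be the parts of $X$ where $k$ is real and $E\ge0$, respectively $E\le0$. We identify the pair $(f,g)$ with the function
\[
P(k,E)=\widehat f(k)-E\,\widehat g(k)
\]
on $X$, write $Q_L(P)$ for $Q_L(f,g)$, and denote the space of these functions by $\cP(A)$. For $p\in\R^D$, let $\sigma(p)$ and $\sigma^*(p)$ be the points with coordinates
\[
\sigma(p):\ \xi=p,\ E=|p|;\qquad\qquad \sigma^*(p):\ \xi=(i|p|,p_2,\ldots,p_D),\ E=ip_1 .
\]
Thus $k_1=i\kappa$ at $\sigma^*(p)$, where $2\sinh(\kappa/2)=|p|$. Finally, put
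\[
w(p)=\prod_{j\ge1}\Big(1-\frac{p_j^2}4\Big)^{-1/2},\qquad
w^*(p)=\Big(1+\frac{|p|^2}4\Big)^{-1/2}\prod_{j\ge2}\Big(1-\frac{p_j^2}4\Big)^{-1/2},
\]
with the convention that a product is zero if one of the $p_j$ in it lies outside $(-2,2)$.

\begin{proposition}\label{Pro:freq}
For $P\in\cP(A)$,
\begin{equation}\label{eq:Q}
(2\pi)^DQ_L(P)=\int_{\R^D}\Big[\,|P(\sigma(p))|^2w(p)-|P(\sigma^*(p))|^2e^{-L\kappa}w^*(p)\Big]\frac{dp}{|p|}.
\end{equation}
\end{proposition}

The bracket is $O(|p|)$ at the origin, so the integral converges also when $D=1$. We use (\ref{eq:Q}) to define $Q_L$ for all real $L\ge L_0(A)+1$. For $P\ne0$, $Q_L(P)$ is strictly increasing in $L$. Indeed, if $P\circ\sigma^*=0$, then the symmetry $p_1\mapsto-p_1$ shows that $\widehat f$ and $\widehat g$ vanish on an open subset of $i\R\times\R^{D-1}$, hence identically.

\begin{definition}
The \emph{entanglement range} of $A$ is
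\[
L_*(A)=\inf\{L\ge L_0(A)+1:\ Q_L\ge0\text{ on }\cP(A)\}.
\]
\end{definition}

By Proposition \ref{Pro:crit}, the sets $A$ and $\Theta A$ are entangled if $L<L_*(A)$ and separable if $L>L_*(A)$. Note also that $L_*(A)$ increases with $A$.

\section{Main results}\label{sec:main}

We begin with the harmonic chain, where everything is explicit. Let $y_0=0.89357\ldots$ be the first positive zero of the Bessel function $Y_0$, and let
\begin{equation}\label{eq:I}
I(t)=2\int_0^t\sqrt{\frac{t-u}{u(1-u^2)}}\,du=2t\int_0^1\sqrt{\frac{1-v}{v(1-t^2v^2)}}\,dv,\qquad 0<t\le1 .
\end{equation}

\begin{theorem}\label{Thm:chain}
Let $D=1$ and let $A_b=\Z\cap(-b/2,b/2]$ be a block of $b$ sites. Then, as $b\to\infty$:
\begin{enumerate}
\item[(a)] $L_*(A_b)/b^2\to1/y_0$.
\item[(b)] If $L/b^2\to t/y_0$ with $0<t<1$, the logarithmic negativity between $A_b$ and $\Theta A_b$ satisfies
\[
\cN=\exp\big(-bI(t)+o(b)\big).
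\]
\item[(c)] If $L/b^2\to1/y_0$, then $\cN\le\exp\big(-bI(1)+o(b)\big)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{Rem:I}
The second expression in (\ref{eq:I}) shows that $I$ is continuous and strictly increasing, that $I(t)>\pi t$, and that $I(t)\sim\pi t$ as $t\to0$. At the other end,
\[
I(1)=2\int_0^1\frac{du}{\sqrt{u(1+u)}}=4\log(1+\sqrt2)=3.5254\ldots>\pi .
\]
\end{remark}

Our second result covers the higher dimensions.

\begin{theorem}\label{Thm:main}
Let $D\ge2$ and let $K\subset\R^D$ be a compact convex set with $0$ in its interior. There is a constant $\gamma(K)\in(0,\infty)$ such that
\[
\lim_{b\to\infty}\frac{L_*(A_b)}{b^2}=\gamma(K)
\]
for every family of sets $A_b\subset\Z^D$ with
\begin{equation}\label{eq:sand}
(b-o(b))K\cap\Z^D\ \subset\ A_b\ \subset\ (b+o(b))K .
\end{equation}
\end{theorem}

No symmetry between the regions is needed for the upper bound.

\begin{corollary}\label{Cor:any}
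For every $D\ge1$ there is a constant $C_D$ with the following property. Any two subsets of $\Z^D$ of diameter at most $b$, $b\ge1$, whose distance is at least $C_Db^2$, are separable.
\end{corollary}

These statements are proved in Section \ref{sec:pf}.

\section{Application to cases studied numerically}\label{sec:app}

The papers below measure distance by the gap between the regions. The gap differs from $L$ by $O(b)$, which does not affect the comparisons at order $b^2$.

\begin{example}
For the chain, \citet{KSa} fitted $\gamma_1=1.118(1)$, and \citet{KSb} quote $1.114(2)$. By Theorem \ref{Thm:chain} (a), the exact value is $1/y_0=1.1191\ldots$.
\end{example}

\begin{example}
For small $t$, the exponent in Theorem \ref{Thm:chain} (b) is close to $\pi tb\approx\pi y_0L/b$. The coefficient $\pi y_0=2.807\ldots$ agrees with the value $2.82(3)$ that \citet{KSb} quote from \citet{MRPR}. The conjecture (\ref{eq:KS2}) was obtained by extending this linear law up to $t=1$. Theorem \ref{Thm:chain} and Remark \ref{Rem:I} show that the linear law fails on the scale $L\asymp b^2$. For $t$ close to $1$, the blocks are still entangled, but their negativity is exponentially smaller than $e^{-\pi b}$. Hence (\ref{eq:KS2}) is false for $D=1$, and $\pi$ must be replaced by $4\log(1+\sqrt2)$.
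\end{example}

\begin{example}
Let $K$ be the Euclidean ball of diameter $1$. Theorem \ref{Thm:main} proves (\ref{eq:KS1}) with $\gamma_D=\gamma(K)$. The two discretizations of the disc compared in \citet{KSa} both satisfy (\ref{eq:sand}), so they have the same constant. In physical units, regions of diameter $d$ on a lattice of spacing $a\ll d$ stay entangled up to the distance $(\gamma_D+o(1))d^2/a$.
\end{example}

\begin{remark}
For $D\ge2$ we prove that $\gamma(K)$ exists, but we do not evaluate it. Nor do we determine the analogue of $I(1)$ in those dimensions.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

Throughout, $K$ is a compact convex set with $0$ in its interior, and $K=[-1/2,1/2]$ when $D=1$. We write
\[
\cP_b=\cP(bK\cap\Z^D),\qquad \Lambda(y)=\max_{x\in K}x\cdot y .
\]
The symbols $c,C$ stand for positive constants that do not depend on $b$, and $b$ is assumed to be large. Since $E^2=\lambda$ on $X$, we have $\cP_b\cP_{b'}\subset\cP_{b+b'+C}$, and a polynomial of degree $n\ge1$ in $E$ belongs to $\cP_{Cn}$.

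\subsection{Preliminary lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Propositions \ref{Pro:crit} and \ref{Pro:freq}]
We have
\[
\omega_m^{-1}=\frac1\pi\int_\R\frac{d\nu}{\nu^2+\omega_m^2},\qquad
\omega_m=\frac1\pi\int_\R\Big(1-\frac{\nu^2}{\nu^2+\omega_m^2}\Big)d\nu .
\]
After a Fourier transform in $x_2,\ldots,x_D$, with dual variable $k'$, the kernel of $(\nu^2+\omega_m^2)^{-1}$ is $e^{-\kappa|x_1|}/(2\sinh\kappa)$, where $4\sinh^2(\kappa/2)=m^2+\nu^2+\sum_{j\ge2}\xi_j^2$. Hence, for $f,g$ finitely supported in $\{x_1<L/2\}$,
\begin{equation}\label{eq:RP}
\langle f,\omega_m^{-1}\Theta f\rangle=\int|\widehat f(i\kappa,k')|^2d\mu,\qquad
-\langle g,\omega_m\Theta g\rangle=\int\nu^2|\widehat g(i\kappa,k')|^2d\mu,
\end{equation}
where $d\mu=(2\pi)^{-D}e^{-L\kappa}\,d\nu\,dk'/\sinh\kappa$. The sum of these two integrals is $\int|\widehat f-i\nu\widehat g|^2d\mu$, because the cross term is odd in $\nu$. By Parseval's identity,
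\[
\langle f,\omega_m^{-1}f\rangle+\langle g,\omega_mg\rangle-2\re\langle f,g\rangle=(2\pi)^{-D}\int|\widehat f-\omega_m\widehat g|^2\frac{dk}{\omega_m},
\]
where on the right $\omega_m=(m^2+\lambda(k))^{1/2}$. The form (\ref{eq:Qfg}) with mass $m$ is the difference of these two expressions. Substitute $p=\xi$ in the last integral and $p=(\nu,\xi_2,\ldots,\xi_D)$ in (\ref{eq:RP}). Both integrands then have the denominator $(m^2+|p|^2)^{1/2}$, and near $p=0$ their numerators differ by $O((m^2+|p|^2)^{1/2})$. Letting $m\downarrow0$ gives (\ref{eq:Q}).

When $D=1$, the matrices (\ref{eq:GH}) with mass $m$ converge as $m\downarrow0$. So it is enough to prove Proposition \ref{Pro:crit} when the covariances are finite. We use the standard facts on Gaussian states in \citet{WW}, \citet{ViW} and \citet{AEPW}. A pair $(G,H)$ is the $(\phi,\pi)$ covariance of a state if and only if $H\ge G^{-1}$, that is, if and only if (\ref{eq:Qfg}) is nonnegative.

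By (\ref{eq:RP}), the kernels $\omega_m^{-1}(x,\Theta y)$ and $-\omega_m(x,\Theta y)$ are positive semidefinite on $\{x_1<L/2\}$. Apply this on the disjoint union of $A$ and $\Theta B$. It follows that the $\phi$ covariance of $A\cup B$ dominates $G_A\oplus G_{\Theta B}$, and that the $\pi$ covariance dominates $H_A\oplus H_{\Theta B}$. Under the assumption of (b), the state is therefore a Gaussian mixture of displaced product states. This proves (b).

Partial transposition reverses the momenta in $\Theta A$. The resulting covariance splits into an odd and an even part under $\Theta$. The odd part is $(G,H)$. By (\ref{eq:RP}), the even part dominates the covariance of $A$ alone, so it does not contribute to the negativity. This gives the formula for $\cN$. Finally, $\nu_1=\|G^{-1/2}H^{-1/2}\|^{-1}$ is the infimum of $(\langle f,Gf\rangle+\langle g,Hg\rangle)/(2\re\langle f,g\rangle)$ over $\re\langle f,g\rangle>0$. This yields (\ref{eq:nu}) and (a).
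\end{proof}

Near its \emph{tip} $k=0$, the surface $X$ coincides, in the coordinates $z=(\xi,E)$, with the cone
\[
\cC=\{(\xi,E)\in\C^{D+1}:\ E^2=\xi\cdot\xi\}.
\]
We put $|z|=|\xi|$, on both $X$ and $\cC$, and $\cC_+=\sigma(\R^D)\subset\cC$. For $P\in\cP_{Cb}$, let
\[
P^{[b]}(z)=P(z/b^2),\qquad z\in\cC,\ |z|<b^2 .
\]
A holomorphic function on $\cC$ is by definition a function $F=F_0(\xi)+EF_1(\xi)$ with holomorphic \emph{components} $F_0,F_1$. Adding and subtracting the values at $(\xi,\pm E)$ bounds $F_0$ and $(\xi\cdot\xi)F_1$. Since division by a fixed polynomial is continuous, we get for $\rho<\rho'$
\begin{equation}\label{eq:div}
\sup_{|\xi|\le\rho}(|F_0|+|F_1|)\le C_{\rho,\rho'}\sup_{z\in\cC,\,|z|\le\rho'}|F(z)| .
\end{equation}
In particular, Montel's theorem applies on $\cC$.

For a signed permutation matrix $O$ and $u=(u_1,u')\in\C\times\C^{D-1}$, define $q_O(u)\in\cC$ by
\[
\xi=O\,(u_1^2-u'\cdot u',\ 2u_1u'),\qquad E=u_1^2+u'\cdot u' .
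\]
This map sends $\R^D$ into $\cC_+$, and it is a local biholomorphism where $u_1\ne0$. Every $z\in\cC\setminus\{0\}$ can be written as
\begin{equation}\label{eq:chart}
z=q_O(u),\qquad u_1\ne0,\quad |u|\le C|z|^{1/2}.
\end{equation}
Indeed, choose $j$ and a sign with $|E\pm\xi_j|\ge|z|/\sqrt D$, set $u_1^2=(E\pm\xi_j)/2$, and solve for $u'$.

\begin{lemma}\label{Lem:growth}
Let $P\in\cP_b$ with $|P|\le1$ on $X_+$.
\begin{enumerate}
\item[(a)] For all $z\in X$, $\ |P(z)|\le C(1+C|z|^{1/2})^{Cb}$.
\item[(b)] If $(k_0,E_0)\in X_+$, $E_0>0$ and $|k-k_0|\le cE_0$, then
\[
|P(k,\sqrt{\lambda(k)})|\le C\exp\big(Cb\,|\im k|/\sqrt{E_0}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Split $P$ into $2^D$ terms, each even or odd in every $k_j$. Each term is bounded by $1$ on $X_+$. Its square is even in every $k_j$, hence it is a polynomial $\Pi(\xi,E)$ of degree at most $Cb$. The polynomial $\Pi\circ q_O$ is bounded by $1$ on the real cube $[-D^{-1/2},D^{-1/2}]^D$. By Bernstein's inequality, a polynomial of degree $n$ which is bounded by $1$ on $[-1,1]$ is bounded by $(1+2|\zeta|)^n$ at $\zeta\in\C$. Apply this in each variable and use (\ref{eq:chart}) to get (a).

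If $c$ is small, then $\re\lambda>0$ on the ball $|k-k_0|\le4cE_0$, and by (a) we have $\log|P|\le C+Cb\sqrt{E_0}$ there. Consider the disc $\{\re k+\zeta\im k/|\im k|:|\zeta|\le2cE_0\}$. On its real diameter, $\log|P|\le0$. Seen from $\zeta=i|\im k|$, the harmonic measure of the arc of the upper half-disc is at most $C|\im k|/E_0$. The two-constants theorem gives (b).
\end{proof}

We shall use the Fej\'er polynomials
\[
W_n(E)=\Big(\frac{\sin(n\varphi/2)}{n\sin(\varphi/2)}\Big)^2,\qquad E=4D\sin^2(\varphi/2).
\]
Here $W_n$ has degree $n-1$ in $E$, $W_n(0)=1$, and all its zeros are positive. Thus
\begin{equation}\label{eq:W}
0\le W_n\le\min\Big(1,\frac{C}{1+n^2E}\Big)\ \text{on }X_+,\qquad |W_n|\le e^{Cn}\ \text{on }X_-,\qquad |W_n|\ge1\ \text{on }i\R .
\end{equation}
Moreover, locally uniformly in $E\in\C$,
\[
W_n(E/n^2)\longrightarrow S(E):=\Big(\frac{\sin\sqrt{E/4D}}{\sqrt{E/4D}}\Big)^2 .
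\]
Define the norm
\[
\|P\|_b^2=b^{2D-2}\int|P(\sigma(p))|^2\,\frac{w(p)\,dp}{|p|+b^{-2}} .
\]

\begin{lemma}\label{Lem:nik}
For $0<\epsilon\le1$ and $P\in\cP_b$, we have $|PW_{\lfloor\epsilon b\rfloor}|\le C_\epsilon\|P\|_b$ on $X_+$.
\end{lemma}

\begin{proof}
Let $\widetilde P=PW_{\lfloor\epsilon b\rfloor}\in\cP_{Cb}$, and let $M$ be the maximum of $|\widetilde P|$ on $X_+$, attained at $(k_0,E_0)$. We claim that $k\mapsto\widetilde P(k,\omega(k))$ is $CMb^2$-Lipschitz on a real ball of radius $cb^{-2}$ around $k_0$. If $b^2E_0\le1$, this follows from Lemma \ref{Lem:growth} (a), the bound (\ref{eq:div}) for $\widetilde P^{[b]}$, and Cauchy's estimates. If $b^2E_0>1$, it follows from Lemma \ref{Lem:growth} (b) and Cauchy's estimates.

So $|\widetilde P|\ge M/2$ on a real ball of radius $cb^{-2}$. By (\ref{eq:W}), $|P|\ge c_\epsilon M(1+b^2E_0)$ on that ball. Integrating over it gives $\|P\|_b^2\ge c_\epsilon M^2(1+b^2E_0)\ge c_\epsilon M^2$.
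\end{proof}

Let $\cE$ be the class of holomorphic functions $F$ on $\cC$ such that
\[
\int|F(\sigma(p))|^2\frac{dp}{1+|p|}<\infty\qquad\text{and}\qquad|F(\sigma^*(p))|\le Ce^{C\sqrt{|p|}}\ \text{ for some }C.
\]
For $F\in\cE$ and $s>0$, the scaling limit of (\ref{eq:Q}) is
\[
Q^\infty_s(F)=\int_{\R^D}\Big[\,|F(\sigma(p))|^2-|F(\sigma^*(p))|^2e^{-s|p|}\Big]\frac{dp}{|p|}.
\]
As for $Q_L$, it is strictly increasing in $s$ when $F\ne0$. The next lemma is a normal family argument of the kind used for hard-edge limits of orthogonal polynomials (see \citet{Lub}).

\begin{lemma}\label{Lem:comp}
Suppose that $b_j\to\infty$, $L_j/b_j^2\to s\in(0,\infty)$, and that $P_j\in\cP_{b_j}$ satisfy $\|P_j\|_{b_j}=1$ and $Q_{L_j}(P_j)\le0$. Then $b_j^{2D-2}Q_{L_j}(P_j)$ is bounded, and $P_j^{[b_j]}$ converges locally uniformly along a subsequence. Every such limit $F$ is a non-zero element of $\cE$ with $Q_s^\infty(F)\le0$.
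\end{lemma}

\begin{proof}
We drop the index $j$. Given a compact subset of $\cC$, choose $\epsilon$ so small that $S(\epsilon^2E)$ has no zero on it. Lemmas \ref{Lem:nik} and \ref{Lem:growth} (a) then show that $P^{[b]}$ is bounded on this set. So we may pass to a convergent subsequence. Since $|W_n|\ge1$ on $i\R$, the same lemmas give
\begin{equation}\label{eq:eucl}
|P(\sigma^*(p))|\le C\exp\big(Cb(\sqrt\kappa+\kappa)\big).
\end{equation}
This bound and Fatou's lemma show that $F\in\cE$.

Multiply (\ref{eq:Q}) by $b^{2D-2}$ and split the integral at $|p|=R/b^2$. The inner part converges to the part $|p|\le R$ of $Q_s^\infty(F)$, because after rescaling the bracket converges uniformly and is uniformly $O(|p|)$. For $R$ large, (\ref{eq:eucl}) bounds the outer part of the negative term by
\[
Cb^{2D-2}\int_{|p|>R/b^2}e^{-sb^2\kappa/2}w^*(p)\frac{dp}{|p|}\le Ce^{-cR}+o(1).
\]
The outer part of the positive term is nonnegative. This proves the boundedness and, on letting $R\to\infty$, the inequality $Q_s^\infty(F)\le0$.

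Suppose that $F=0$. Then the inner part tends to $0$, and so does the inner part of $\|P\|_b^2$. The outer part of the positive term is therefore at least $1-o(1)$. For large $R$ this contradicts $Q_L(P)\le0$.
\end{proof}

In the situation of Lemma \ref{Lem:comp}, we shall work with
\begin{equation}\label{eq:tilde}
\widetilde P_j=P_jW_{\lfloor\epsilon b_j\rfloor}\in\cP_{(1+C\epsilon)b_j},\qquad \widetilde P_j^{[b_j]}\to\widetilde F=F\cdot S(\epsilon^2E).
\end{equation}
By Lemma \ref{Lem:nik}, $|\widetilde P_j|\le C_\epsilon$ on $X_+$. Since $|S|\le1$ on $[0,\infty)$ and $|S|\ge1$ on $i\R$, we still have $\widetilde F\in\cE$, $\widetilde F\ne0$ and $Q_s^\infty(\widetilde F)\le0$.

We next go in the opposite direction, from the cone to the lattice. Let
\[
X'=X\cap\{E\ne0\},\qquad \Sigma=\{z\in\cC:\ 1\le|z|\le4\}.
\]

\begin{definition}\label{Def:att}
A continuous function $U:X\to[0,\infty)$ is \emph{admissible} if it is plurisubharmonic on $X'$, vanishes on $X_+$, and satisfies $U\le\Lambda(\im k)+C$.

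Let $h$ be continuous on $\cC$, with $h(T^2z)=Th(z)$ for $T>0$, and let $M\in[0,\infty]$. We say that $h$ is \emph{attainable at level $M$} if for every $\delta>0$ there are $r\in(0,\delta)$ and an admissible $U$ such that $U\le M$ on $X_-$ and
\begin{equation}\label{eq:att}
U(rz)\ge\sqrt r\,\big(h(z)-\delta\big),\qquad z\in\Sigma .
\end{equation}
\end{definition}

The following lemma produces polynomials of \emph{every} large degree from information on the single shell $r\Sigma$. Its proof corrects a cut-off function by means of H\"ormander's estimate, as is customary in the study of weighted polynomials (see, e.g., \citet{Ber}).

\begin{lemma}\label{Lem:patch}
Let $h$ be attainable at level $M$, and let $F\in\cE$ satisfy $|F|\le Ce^h$ and $Q_s^\infty(F)<0$. Then for every $\epsilon>0$ and all large $b$, there is $P_b=\widehat f-E\widehat g\in\cP_{(1+\epsilon)b}$ with
\[
Q_{sb^2}(P_b)\le-c\,b^{2-2D}\qquad\text{and}\qquad\|f\|_2+\|g\|_2\le e^{(M+\epsilon)b}.
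\]
\end{lemma}

\begin{proof}
\emph{Step 1: the weight.} Let $\Gamma(\zeta)=|\im\arccos(1-\zeta/2D)|$ be the Green function of $[0,4D]$, and set
\[
U_0=\max_{j,\pm}\Gamma(E\pm\sin k_j).
\]
This function is continuous and plurisubharmonic. It vanishes on $X_+$, since there $|\sin k_j|\le E\le2\sqrt D$, and $U_0\le C_0\Lambda(\im k)+C_0$ for some $C_0$. As $r\to0$, uniformly on $\Sigma$,
\[
r^{-1/2}U_0(rz)\to h_0(z):=D^{-1/2}\max_{j,\pm}\big|\im\sqrt{E\pm\xi_j}\big| .
\]
On $\Sigma$, the function $h_0$ vanishes only at points of $\cC_+$, where $E\ge1$. Fix $\epsilon_1=\epsilon/(4C_0)$. By compactness, there are $\eta\in(0,1]$ and $\delta>0$ such that
\[
\epsilon_1h_0+\eta\re E\ge4\delta\quad\text{on }\Sigma .
\]
Take $r$ and $U$ as in (\ref{eq:att}), with $r$ small, and put
\[
\widetilde U=U+\epsilon_1U_0,\qquad\beta=\delta\sqrt r,\qquad F_b(z)=F(b^2z)\exp(-\eta bE/\sqrt r)\quad(|z|\le4r).
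\]
The homogeneity of $h$ gives
\begin{equation}\label{eq:shell}
|F_b|\le C\exp\big(b(\widetilde U-2\beta)\big)\qquad\text{on }r\Sigma .
\end{equation}
If $r$ is small enough, we also have $|F_b|\le Ce^{\epsilon b/2}$ for $|z|\le4r$.

\emph{Step 2: the correction.} We use H\"ormander's theorem in the following form (\citet{Dem}, Chapter 5). Let $\psi_0$ be smooth and strictly plurisubharmonic, and let $\psi$ be plurisubharmonic, on a Stein manifold of dimension $D$. For every $\bar\partial$-closed $(D,1)$-form $\Omega$, there is a $(D,0)$-form $u$ with $\bar\partial u=\Omega$ and
\[
\int|u|^2e^{-\psi-\psi_0}\le\int|\Omega|^2e^{-\psi-\psi_0},
\]
provided that the right-hand side is finite. Norms and volume refer to the metric $i\partial\bar\partial\psi_0$.

The manifold $X'$ is a smooth affine variety, hence Stein, and $k$ is a local coordinate on it. Let $\chi(k)\in[0,1]$ be smooth, equal to $1$ for $|\xi|\le2r$ and to $0$ for $|\xi|\ge3r$. Take
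\[
\psi_0=\sum_j\log\cosh(\im k_j),\qquad\psi=2b\widetilde U+\log|E|^2,\qquad\Omega=F_b\,\bar\partial\chi\wedge dk_1\wedge\cdots\wedge dk_D .
\]
The function $1/|\lambda|$ is integrable on the support of $\bar\partial\chi$, since $\lambda$ vanishes there at most simply. By (\ref{eq:shell}), we obtain a function $u$ on $X'$ with $\bar\partial u=F_b\bar\partial\chi$ and
\begin{equation}\label{eq:L2}
\int_{X'}|u|^2|\lambda|^{-1}e^{-2b\widetilde U-\psi_0}\,dV\le Ce^{-4\beta b},
\end{equation}
where $dV$ is Lebesgue measure in $k$. The function $P_b=\chi F_b-u$ is holomorphic on $X'$.

\emph{Step 3: $P_b$ is a polynomial.} Write $u=u_0(k)+Eu_1(k)$ and $P_b=\widehat f(k)-E\widehat g(k)$. The sum of $|u|^2/|\lambda|$ over the two sheets is $2|u_0|^2/|\lambda|+2|u_1|^2$. So $\widehat f$ and $\widehat g$ are locally square integrable, and therefore extend holomorphically across $\{\lambda=0\}$. By (\ref{eq:L2}),
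\[
\int(|\widehat f|^2+|\widehat g|^2)\,e^{-2b'\Lambda(\im k)}\,dV<\infty,\qquad b'=(1+\epsilon/4)b+C .
\]
Apply Parseval's identity in $\re k$. If $f(x)\ne0$ or $g(x)\ne0$, then $\int e^{2x\cdot y-2b'\Lambda(y)}dy<\infty$, which forces $x\in b'K$. Thus $P_b\in\cP_{(1+\epsilon)b}$.

Over a fixed thin tube $|\im k|<c$, we have $\widetilde U\le M+\epsilon/2$ on both sheets. The bound on $\|f\|_2+\|g\|_2$ now follows from (\ref{eq:L2}), from (\ref{eq:div}) applied to $F_b$, and from Parseval's identity.

\emph{Step 4: $P_b$ is close to $\chi F_b$.} Let $\mathcal U$ be a bounded neighbourhood of $X_+$ on which $\widetilde U\le\beta$. By (\ref{eq:L2}), $\int_{\mathcal U}|u|^2|\lambda|^{-1}dV\le Ce^{-2\beta b}$. Where $|z|<2r$, the function $u$ is holomorphic, and we apply the mean value inequality to it (near the tip, to $u_0$ and $u_1$). Where $|z|>r$, we have $|\chi F_b|\le Ce^{-\beta b}$ on $\mathcal U$ by (\ref{eq:shell}), and we apply the mean value inequality to $P_b$. As a result,
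\[
|P_b-\chi F_b|\le Ce^{-\beta b}
\]
on $X_+$ and on a fixed neighbourhood of the tip. Consequently $P_b^{[b]}\to F$ locally uniformly, and
\[
|P_b(\sigma(p/b^2))|\le|F(\sigma(p))|\,\mathbf 1\{|p|\le3rb^2\}+Ce^{-\beta b}.
\]
Rescale $p$ by $b^2$ in (\ref{eq:Q}). The part $|p|\le1$ converges as in Lemma \ref{Lem:comp}. On $|p|>1$, use dominated convergence for the positive term and Fatou's lemma for the negative one. This yields
\[
\limsup_{b\to\infty}\,(2\pi)^Db^{2D-2}Q_{sb^2}(P_b)\le Q_s^\infty(F)<0 .\qedhere
\]
\end{proof}

The next lemma is the key to Theorem \ref{Thm:main}. It shows that a limit along \emph{one} sequence of degrees already meets the growth assumption of Lemma \ref{Lem:patch}.

\begin{lemma}\label{Lem:att}
Let $D\ge2$. Suppose that $b_j\to\infty$, $P_j\in\cP_{b_j}$, $|P_j|\le1$ on $X_+$, and $P_j^{[b_j]}\to F\ne0$ locally uniformly. Then $|F|\le e^h$ for some $h$ which is attainable at level $\infty$.
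\end{lemma}

\begin{proof}
\emph{Step 1: the function $h$.} By Lemma \ref{Lem:growth} (a), $|F(z)|\le Ce^{C|z|^{1/2}}$, and $|F|\le1$ on $\cC_+$. So $F\circ q_O$ is an even entire function of exponential type, bounded by $1$ on $\R^D$. It is not identically zero, because $q_O$ has dense image when $D\ge2$. By the Phragm\'en--Lindel\"of principle, $v=\log|F\circ q_O|$ satisfies $v(u)\le C|\im u|$.

For every plurisubharmonic $v\not\equiv-\infty$ with such a bound, there is a convex, positively homogeneous function $h_v$ on $\R^D$ such that $v(u)\le h_v(\im u)$, and $v(Tu)/T\to h_v(\im u)$ in $L^1_{\rm loc}(\C^D)$ as $T\to\infty$ (\citet{Hor}, Section 16.2). Here $h_v$ is even, hence nonnegative. The limits in the different charts (\ref{eq:chart}) are continuous, so they agree on overlaps. They define a continuous $h\ge0$ on $\cC$ with $h(T^2z)=Th(z)$, $|F|\le e^h$, and
\begin{equation}\label{eq:L1}
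T^{-1}\log|F(T^2z)|\to h(z)\qquad\text{in }L^1_{\rm loc}(\cC\setminus\{0\}).
\end{equation}

\emph{Step 2: a pointwise lower bound.} The function $F$ has zeros, so we replace it by a finite family of derivatives. The vector fields
\[
E\,\partial_{k_i}+\sin k_i\,\partial_E,\qquad\sin k_i\,\partial_{k_l}-\sin k_l\,\partial_{k_i}
\]
are tangent to $X$ and map $\cP_b$ into $\cP_{b+C}$. Let $Y_a$ be their linear combination with a complex coefficient vector $a$. Under the dilation by $b^2$, $Y_a$ converges to the corresponding combination $Y_a^0$ of the linear fields $E\partial_{\xi_i}+\xi_i\partial_E$ and $\xi_i\partial_{\xi_l}-\xi_l\partial_{\xi_i}$. These generate the complex orthogonal group of the form $E^2-\xi\cdot\xi$, so they span the tangent space of $\cC$ at each $z\neq0$.

Choose $C_1$ such that $|F(T^2e^{\zeta Y_a^0}z)|\le e^{C_1T}$ for $z\in\Sigma$, $|a|\le1$, $|\zeta|\le1$ and $T\ge1$. Fix $\delta\in(0,1/2)$ and put $\eta=e^{-(C_1+1)/\delta}$. The set $\{e^{\eta Y_a^0}z:|a|\le1\}$ contains a ball of $\cC$ around $z$, with a radius that is uniform in $z\in\Sigma$. By (\ref{eq:L1}) and the continuity of $h$, if $T$ is large, then for each $z\in\Sigma$ there is $|a|\le1$ with
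\[
|F(T^2e^{\eta Y_a^0}z)|\ge e^{T(h(z)-\delta)}\ge e^{-T/2}.
\]
Expand the function on the left in powers of $\eta$. By Cauchy's estimates, the terms of order $l>\delta T$ add up to at most $2\eta^{\delta T}e^{C_1T}=2e^{-T}$. Hence, for large $T$, there is $l\le\delta T$ with
\begin{equation}\label{eq:der}
\frac1{l!}\big|\big((Y_a^0)^lF\big)(T^2z)\big|>e^{T(h(z)-2\delta)} .
\end{equation}
Fix such a large $T$. The inequality (\ref{eq:der}) is an open condition on $z$, so finitely many pairs $(a,l)$ suffice for all of $\Sigma$.

\emph{Step 3: the function $U$.} In this step the constants do not depend on $\delta$ or $T$. For each of the pairs $(a,l)$ and for large $j$, set
\[
P_j^{a,l}=\frac1{l!}\,W_{\lfloor b_j/T\rfloor}^{\,l}\,Y_a^lP_j\ \in\ \cP_{(1+C\delta)b_j}.
\]
Let $(k_0,E_0)\in X_+$ with $E_0>0$. For complex times $|\zeta|\le\rho\le c$, the flow of $Y_a$ started at this point stays in $|k-k_0|\le C\rho E_0$. Lemma \ref{Lem:growth} (b) and Cauchy's estimates give
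\[
\frac1{l!}|Y_a^lP_j(k_0,E_0)|\le C\rho^{-l}\exp(Cb_j\rho\sqrt{E_0}).
\]
Take $\rho=c\delta/(1+b_j^2E_0/T^2)$, so that $b_j\rho\sqrt{E_0}\le c\delta T$. By (\ref{eq:W}) and $l\le\delta T$, for large $T$,
\[
|P_j^{a,l}|\le C(C/\delta)^le^{C\delta T}\le e^{\delta_1T}\quad\text{on }X_+,\qquad\delta_1=C\delta\log(1/\delta).
\]
Since a member of $\cP_b$ is $O(e^{(b+C)\Lambda(\im k)})$ on $X$, the function
\[
U=\max\Big(0,\ \max_{(a,l)}\frac{\log|P_j^{a,l}|-\delta_1T}{(1+C\delta)b_j}\Big)
\]
is admissible for a suitable $C$ and large $j$. Put $r=T^2/b_j^2$. As $j\to\infty$, $r\to0$ and
\[
P_j^{a,l}(rz)\to\frac1{l!}\,S(E)^l\,\big((Y_a^0)^lF\big)(T^2z)
\]
uniformly on $\Sigma$, where $|S(E)|\ge1/2$. By (\ref{eq:der}), $U(rz)\ge\sqrt r\,(h(z)-C\delta_1)$ on $\Sigma$ for large $j$. Since $\delta_1\to0$ as $\delta\to0$, the function $h$ is attainable.
\end{proof}

Our last lemma solves the limiting problem in one dimension. For $\tau>0$, let $\mathcal B_\tau$ be the space of entire functions $\Phi$ on $\C$ such that
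\[
|\Phi(\zeta)|\le Ce^{2\sqrt\tau\,|\im\sqrt\zeta|}\quad\text{for some }C,\qquad\int_0^\infty|\Phi(p)|^2\frac{dp}{1+p}<\infty,
\]
and let
\[
\mathfrak q_s(\Phi)=\int_0^\infty\big(|\Phi(p)|^2-|\Phi(ip)|^2e^{-sp}\big)\frac{dp}p .
\]

\begin{lemma}\label{Lem:bessel}
If $2\tau<sy_0$, then $\mathfrak q_s(\Phi)>0$ for every non-zero $\Phi\in\mathcal B_\tau$. If $2\tau>sy_0$, then $\mathfrak q_s(\Phi)<0$ for some $\Phi\in\mathcal B_\tau$ with $\Phi(0)$ real.
\end{lemma}

\begin{proof}
By scaling we may take $s=1$. The spaces $\mathcal B_\tau$ increase with $\tau$ and $y_0<1$, so we may also assume that $2\tau\le1$. For the Bessel identities below, see \citet{Wat}.

\emph{Step 1: a representation.} Given a Lipschitz function $a$ on $[0,\tau]$, let $\mu=a(\tau)\delta_\tau-a'(x)dx$ and $a_0=a(0)$, and define
\[
\Phi_a(\zeta)=\int J_0(2\sqrt{\zeta x})\,d\mu(x)=a_0-\Psi(\zeta),\qquad\Psi(\zeta)=\int_0^\tau a(x)\sqrt{\zeta/x}\,J_1(2\sqrt{\zeta x})\,dx .
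\]
Then $\Phi_a(p)=O(p^{-1/4})$ as $p\to+\infty$, and $\Phi_a\in\mathcal B_\tau$.

It is enough to prove the first assertion for the functions $\Phi_a$. Indeed, multiplying $\Phi$ by $S(\epsilon^2\zeta)^2$ does not increase $\mathfrak q_1$, and increases $\tau$ by an arbitrarily small amount. After this multiplication, $\Phi(u_1^2+u_2^2)$ is an integrable radial function on $\R^2$ of exponential type $2\sqrt\tau$. By the Paley--Wiener theorem, its Fourier transform is a continuous radial function supported in the disc of radius $2\sqrt\tau$. This means that $\Phi=\Phi_a$ with $a\in C^1$.

\emph{Step 2: the form.} Let $\gamma_{\rm E}$ be Euler's constant and $\alpha(x)=e^{-ix}a(x)$. We show that $\mathfrak q_1(\Phi_a)=\mathfrak p(\alpha)$, where
\begin{equation}\label{eq:p}
\mathfrak p(\alpha)=\int_0^\tau|\alpha-\alpha(0)|^2\frac{dx}x-(\log\tau+\gamma_{\rm E})|\alpha(0)|^2-\sum_{n\ge1}\frac{\big|\int_0^\tau\alpha\,x^{n-1}dx\big|^2}{n!\,(n-1)!}.
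\end{equation}
The Mellin transform of $J_0$ gives $\int_0^\infty(J_0(2\sqrt{px})-e^{-p})\,dp/p=-\log x-\gamma_{\rm E}$. The product $J_0(v)J_0(v')$ is the mean of $J_0(|v+v'e^{i\varphi}|)$ over $\varphi$. Therefore
\[
\int_0^\infty\big(J_0(2\sqrt{px})J_0(2\sqrt{px'})-e^{-p}\big)\frac{dp}p=-\log\max(x,x')-\gamma_{\rm E}.
\]
The integral of the absolute value is $O(1+|\log x|+|\log x'|)$, so we may integrate against $\mu\otimes\bar\mu$. Since $\mu([0,x))=a_0-a(x)$, we obtain
\begin{equation}\label{eq:A}
\int_0^\infty\big(|\Phi_a(p)|^2-|a_0|^2e^{-p}\big)\frac{dp}p=\int_0^\tau|a-a_0|^2\frac{dx}x-(\log\tau+\gamma_{\rm E})|a_0|^2 .
\end{equation}
On the imaginary axis, a generating function of the Laguerre polynomials (\citet{Sze}, Section 5.1) gives
\[
\Psi(ip)=ip\sum_{n\ge0}\frac{i^nL_n^{(1)}(p)}{(n+1)!}\int_0^\tau\alpha\,x^ndx .
\]
The $L_n^{(1)}$ are orthogonal for the weight $pe^{-p}$, with squared norms $n+1$. Hence $\int_0^\infty|\Psi(ip)|^2e^{-p}dp/p$ equals the series in (\ref{eq:p}). Integrating the power series of $J_1$ term by term gives $\int_0^\infty\Psi(ip)e^{-p}dp/p=\int_0^\tau(a-\alpha)\,dx/x$. Thus
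\begin{equation}\label{eq:B}
\int_0^\infty\big(|\Phi_a(ip)|^2-|a_0|^2\big)e^{-p}\frac{dp}p=\sum_{n\ge1}\frac{\big|\int_0^\tau\alpha\,x^{n-1}dx\big|^2}{n!\,(n-1)!}-2\re\int_0^\tau\bar a_0(a-\alpha)\frac{dx}x .
\end{equation}
Subtract (\ref{eq:B}) from (\ref{eq:A}) and use $|a-a_0|^2+2\re\bar a_0(a-\alpha)=|\alpha-a_0|^2$. This proves (\ref{eq:p}).

\emph{Step 3: the sign of the form.} Consider
\[
\alpha_\tau(x)=J_0\big(2\sqrt{\tau(\tau-x)}\big).
\]
Functions of this type occur in the study of truncated Hankel transforms by \citet{Bur}. The power series of $J_0$ gives
\[
\int_0^\tau\alpha_\tau\,x^{n-1}dx=(n-1)!\,J_n(2\tau),\qquad\alpha_\tau(x)-\alpha_\tau(0)=\sum_{n\ge1}\frac{J_n(2\tau)}{n!}x^n .
\]
These two identities show that $\alpha_\tau$ is $\mathfrak p$-orthogonal to every Lipschitz function vanishing at $0$. They also give
\begin{equation}\label{eq:JY}
\mathfrak p(\alpha_\tau)=-J_0(2\tau)\Big[(\log\tau+\gamma_{\rm E})J_0(2\tau)+\sum_{n\ge1}\frac{\tau^nJ_n(2\tau)}{n\cdot n!}\Big]=-\frac\pi2J_0(2\tau)Y_0(2\tau).
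\end{equation}
To check the last equality, note that the coefficient of $\tau^{2N}$ in the sum is
\[
\frac{(-1)^N}{N!^2}\sum_{n=1}^N\binom Nn\frac{(-1)^n}n=\frac{(-1)^{N+1}}{N!^2}\sum_{n=1}^N\frac1n,
\]
as in the standard expansion of $\frac\pi2Y_0(2\tau)$.

If $\alpha(0)=0$ and $\alpha\ne0$, then by the Cauchy--Schwarz inequality and $\tau\le1/2$,
\[
\mathfrak p(\alpha)\ge\Big(1-\frac12\sum_{n\ge1}\frac{\tau^{2n}}{n!^2}\Big)\int_0^\tau|\alpha|^2\frac{dx}x>0 .
\]
Since $\alpha_\tau(0)=J_0(2\tau)>0$, every Lipschitz $\alpha$ is a multiple of $\alpha_\tau$ plus a function vanishing at $0$. By (\ref{eq:JY}), $\mathfrak p$ is therefore positive definite when $2\tau<y_0$, while $\mathfrak p(\alpha_\tau)<0$ when $y_0<2\tau\le1$. In the latter case $a=e^{ix}\alpha_\tau$ gives a function with $\Phi_a(0)=J_0(2\tau)$ real.
\end{proof}

\subsection{Proof of the main theorems}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{Thm:chain}]
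\emph{Step 1: the surface.} We parametrize $X$ by $\theta\in\C/2\pi\Z$, with $k=2\theta$ and $E=2\sin\theta$. Then $X_+=[0,\pi]$, $X_-=[-\pi,0]$, and both $0$ and $\pi$ correspond to the tip. We have $\Lambda(\im k)=|\im\theta|$ and $\cP_{b-1}\subset\cP(A_b)\subset\cP_b$. Members of $\cP_b$ are trigonometric polynomials in $\theta$ of degree at most $b+1$.

The cone consists of the two lines $E=\pm\xi$. A holomorphic function $F$ on it amounts to a pair of entire functions
\[
\Phi_1(\zeta)=F(\zeta,\zeta),\qquad\Phi_2(\zeta)=\overline{F(-\bar\zeta,\bar\zeta)},
\]
subject only to $\Phi_2(0)=\overline{\Phi_1(0)}$. Splitting the integral at $p=0$ gives
\begin{equation}\label{eq:split}
Q_s^\infty(F)=\mathfrak q_s(\Phi_1)+\mathfrak q_s(\Phi_2).
\end{equation}

\emph{Step 2: an extremal function.} For $0<t\le1$, define
\[
V_t(\theta)=\im\int_0^\theta\sqrt{1+t/\sin\varphi}\;d\varphi\quad(\im\theta\ge0),\qquad V_t(\bar\theta)=V_t(\theta).
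\]
We use the principal square root. It is holomorphic in the upper half-plane, because $\sin\varphi\notin[-1,1]$ there. It is $2\pi$-periodic and tends to $1$ exponentially fast as $\im\varphi\to\infty$. So $V_t$ is continuous and periodic, and $V_t=|\im\theta|+O(1)$. It is also symmetric under $\theta\mapsto\pi-\theta$.

On the real axis, the integrand is nonnegative on $X_+$ and on the arc $X_t=\{\sin\theta\le-t\}$. It is purely imaginary on the two remaining arcs. Therefore:
\begin{itemize}
\item $V_t=0$ on $X_+$, $V_t=I(t)/2$ on $X_t$, and $0\le V_t\le I(t)/2$ on $X_-$.
\item $V_t$ is nonnegative and subharmonic, and by reflection it is harmonic off $X_+\cup X_t$. For $t=1$, the arc $X_t$ is a single point, and $V_1$ is harmonic off $X_+$.
\item Near the tip,
\begin{equation}\label{eq:Vtip}
V_t=h_t+O(|E|^{3/2}),\qquad h_t:=\sqrt{2t}\,\big|\im\sqrt E\big| .
\end{equation}
\end{itemize}
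In particular $V_t$ is admissible, and $h_t$ is attainable at level $I(t)/2$.

\emph{Step 3: existence of negative directions.} Suppose that $L/b^2\to s>0$ and $sy_0<t\le1$. Choose $\epsilon>0$ and $s'$ with $s(1+2\epsilon)^2<s'<t/y_0$. Lemma \ref{Lem:bessel} with $\tau=t/2$ gives $\Phi\in\mathcal B_\tau$ with $\mathfrak q_{s'}(\Phi)<0$ and $\Phi(0)$ real. Taking $\Phi_1=\Phi_2=\Phi$, we obtain $F\in\cE$ with $|F|\le Ce^{h_t}$ and $Q_{s'}^\infty(F)<0$.

Apply Lemma \ref{Lem:patch} with $b/(1+2\epsilon)$ in place of $b$. Since $Q_L$ increases with $L$, for large $b$ there is $P\in\cP(A_b)$ with
\begin{equation}\label{eq:low}
Q_L(P)\le-c,\qquad\|f\|_2\|g\|_2\le e^{(I(t)+2\epsilon)b}.
\end{equation}
With $t=1$, this shows that $\liminf L_*(A_b)/b^2\ge1/y_0$. By (\ref{eq:nu}), it also shows that $\cN\ge1-\nu_1\ge ce^{-(I(t)+2\epsilon)b}$. Letting $\epsilon\downarrow0$ and $t\downarrow sy_0$ gives the lower bound on $\cN$ in (b).

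\emph{Step 4: a constraint on negative directions.} Let $b_j$, $L_j$, $P_j$ and $s$ be as in Lemma \ref{Lem:comp}. We claim that
\begin{equation}\label{eq:claim}
sy_0\le1,\qquad\text{and}\qquad sy_0\le t\ \ \text{if }t<1\text{ and }\sup_{X_-}|P_j|\le e^{b_jI(t)/2}\text{ for all }j .
\end{equation}
For the first assertion put $t'=1$, and for the second take any $t'\in(t,1)$. The functions $\widetilde P_j$ in (\ref{eq:tilde}) have degree at most $b_j'=(1+2\epsilon)b_j$ in $\theta$, and they are bounded by some $C_\epsilon\ge1$ on $X_+$. In the second case, (\ref{eq:W}) also gives $|\widetilde P_j|\le e^{b_j'I(t')/2}$ on $X_-$ when $\epsilon$ is small.

The function $\log|\widetilde P_j|-b_j'V_{t'}$ is subharmonic off $X_+\cup X_{t'}$ (off $X_+$ if $t'=1$), and it is bounded above as $\im\theta\to\pm\infty$. By the maximum principle, $|\widetilde P_j|\le C_\epsilon e^{b_j'V_{t'}}$ everywhere. Passing to the limit with (\ref{eq:Vtip}), we get
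\[
|\widetilde F|\le C_\epsilon e^{(1+2\epsilon)h_{t'}}.
\]
So the two functions $\Phi_1,\Phi_2$ associated with $\widetilde F$ belong to $\mathcal B_\tau$ with $2\tau=(1+2\epsilon)^2t'$. They are not both zero, and $Q_s^\infty(\widetilde F)\le0$. By (\ref{eq:split}) and Lemma \ref{Lem:bessel}, $(1+2\epsilon)^2t'\ge sy_0$. Let $\epsilon\downarrow0$, and in the second case $t'\downarrow t$, to obtain (\ref{eq:claim}).

The first assertion in (\ref{eq:claim}) gives $\limsup L_*(A_b)/b^2\le1/y_0$, which completes the proof of (a).

\emph{Step 5: the upper bound on $\cN$.} Suppose that $L/b^2\to s$ with $0<t<sy_0\le1$. By (\ref{eq:claim}) and Lemma \ref{Lem:comp}, for large $b$, every $P\in\cP(A_b)$ with $\|P\|_b=1$ and $Q_L(P)\le0$ satisfies
\[
\sup_{X_-}|P|>e^{bI(t)/2}\qquad\text{and}\qquad-Q_L(P)\le C .
\]
Since $\omega\le2$, we have $\omega^{-1}\ge1/2$ and $\omega\ge-\Delta/2$. By (\ref{eq:GH}) and the discrete Poincar\'e inequality, $G\ge1/2$ and $H\ge cb^{-2}$. For such $P$ it follows that
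\[
2\re\langle f,g\rangle\ge\langle f,Gf\rangle+\langle g,Hg\rangle\ge cb^{-2}(\|f\|_2^2+\|g\|_2^2)\ge cb^{-3}\sup_{X_-}|P|^2 .
\]
By (\ref{eq:nu}), $1-\nu_1\le Cb^3e^{-bI(t)}$, and hence $\cN\le b\log^+(1/\nu_1)\le Cb^4e^{-bI(t)}$. Letting $t\uparrow sy_0$ proves (c) and the upper bound in (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Since $L_*(A)$ increases with $A$, it is enough to treat $A_b=bK\cap\Z^D$ with $b$ real. Let
\[
\bar\gamma=\limsup_{b\to\infty}L_*(A_b)/b^2 .
\]

We first show that $\bar\gamma>0$. Take $P=W_{\lfloor b\rfloor}^D\in\cP_{Cb}$ and $L=sb^2$ in (\ref{eq:Q}). By (\ref{eq:W}), after multiplication by $b^{2D-2}$, the positive term is at most $C$. The negative term has absolute value at least $cs^{1-D}-o(1)$. So $Q_{sb^2}(P)<0$ if $s$ is small and $b$ is large.

Next suppose that $\bar\gamma=\infty$. Then there are $P_j\in\cP_{b_j}$ with $\|P_j\|_{b_j}=1$ such that, for every $s>0$, $Q_{sb_j^2}(P_j)\le0$ for large $j$. Lemma \ref{Lem:comp} gives a single $F\ne0$ with $Q_s^\infty(F)\le0$ for all $s$. Letting $s\to\infty$ yields $\int|F(\sigma(p))|^2dp/|p|=0$. Then each $F\circ q_O$ vanishes on $\R^D$, and so $F=0$, a contradiction. Thus $\bar\gamma<\infty$.

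It remains to show that the lower limit equals $\bar\gamma$. Let $0<s<s'<\bar\gamma$. There are $b_j\to\infty$ and $P_j\in\cP_{b_j}$ with $\|P_j\|_{b_j}=1$ and $Q_{s'b_j^2}(P_j)<0$. Fix $\epsilon>0$, pass to a subsequence as in Lemma \ref{Lem:comp}, and form $\widetilde P_j$ and $\widetilde F$ as in (\ref{eq:tilde}). By strict monotonicity,
\[
Q_s^\infty(\widetilde F)<Q_{s'}^\infty(\widetilde F)\le0 .
\]
Now replace $K$ by $(1+C\epsilon)K$. Lemma \ref{Lem:att}, applied to $\widetilde P_j/C_\epsilon$, shows that $\widetilde F$ satisfies the assumptions of Lemma \ref{Lem:patch}. Hence, for \emph{all} large $b$, the form $Q_{sb^2}$ takes a negative value on $\cP\big(A_{(1+\epsilon)(1+C\epsilon)b}\big)$. Therefore
\[
\liminf_{b\to\infty}\frac{L_*(A_b)}{b^2}\ge\frac{s}{(1+\epsilon)^2(1+C\epsilon)^2}.
\]
Letting $\epsilon\downarrow0$ and $s\uparrow\bar\gamma$ proves the theorem with $\gamma(K)=\bar\gamma$.
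\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:any}]
By Theorems \ref{Thm:chain} and \ref{Thm:main} and the monotonicity of $L_*$, we have $L_*([-b,b]^D\cap\Z^D)\le Cb^2$ for all $b\ge1$. Let $A$ and $B$ be the two sets. After permuting and reflecting the coordinates, $B$ lies to the right of $A$, with a gap of at least $C_Db^2/\sqrt D-2b$ in the first coordinate. Choose $L$ so that the hyperplane $x_1=L/2$ is in the middle of this gap.

Each of $A$ and $\Theta B$ is contained in a lattice translate of $[-b,b]^D$ centered at one of its own points. Translating a set by $x$ amounts to changing $L$ by $2x_1$. So both forms $Q_L$ are positive definite if $C_D$ is large, and Proposition \ref{Pro:crit} (b) applies.
\end{proof}

\end{document}
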